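\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Galois periods and base change over finite fields]{Galois periods, base change and Prasad's multiplicity formula over finite fields}
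\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of finite fields and $G$ a connected reductive group over $F$, with opposition group $G^{op}$. We determine the $G(F)$-invariant vectors in every irreducible generic representation $\pi$ of $G(E)$. For a Whittaker character trivial on $F$-points, they have an explicit basis indexed by the fibre over $\pi$ of base change from $G^{op}(F)$. The $G(F)$-period of the Bessel function is an explicit multiple of the sum of the dimensions in this fibre. This removes the Shintani lifting hypothesis from a theorem of Yang and proves the finite field analogue of Prasad's conjecture for generic representations, with no restriction on the centre of $G$ or on $F$.

For $G=\SL_n$ and $G=\SU_n$ we obtain the multiplicity for all irreducible representations, generic or not.
\end{abstract}

\maketitle

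\section{Introduction}

Let $E/F$ be a quadratic extension and $G$ a quasi-split connected reductive group over $F$. For a complex representation $\pi$ of $G(E)$ put $m(\pi)=\dim\Hom_{G(F)}(\pi,\C)$, and call $\pi$ \emph{distinguished} if $m(\pi)\neq0$. Let $U$ be the unipotent radical of a Borel subgroup defined over $F$.

Over local fields, a conjecture of Prasad \cite{Pr2} describes distinction by means of base change from the \emph{opposition group} $G^{op}$, another $F$-form of $G_E$. For generic $\pi$, it predicts that distinction requires a Whittaker model for a character trivial on $U(F)$, and that $m(\pi)$ is governed by the fibre of base change.

From now on $F$ is finite, with $q$ elements and characteristic $p$. Gow \cite{Go} computed $m(\pi)$ for $\GL_n$ and $\mathrm U_n$, and Prasad \cite{Pr1} did so for uniform representations. Lusztig \cite{Lu}, extending work of Kawanaka \cite{Ka}, treated all representations when the centre of $G$ is connected and $G$ is simple modulo its centre. Much less is known when the centre is disconnected. Shoji and Sorlin \cite{SS} treated the split group $\SL_n$ for large $p$, up to an ambiguity that they left open. Necessary conditions for distinction, for general symmetric pairs in odd characteristic, were recently given by Dagan \cite{Da}.

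One would also like to write down the invariant vectors. Let $\psi$ be a nondegenerate character of $U(E)$ trivial on $U(F)$, and let $\pi$ be irreducible and $\psi$-generic. Its Whittaker model $\cW(\pi,\psi)$ contains the Bessel function $B_{\pi,\psi}$, normalized by $B_{\pi,\psi}(1)=1$, and carries the invariant form
\[
\lambda(\varphi)=\sum_{h\in G(F)}\varphi(h).
\]
Generalizing the result of Anandavardhanan and Matringe \cite{AM1} for $\GL_n$ and $\mathrm U_n$, Yang \cite[Theorem 1.1]{Ya} proved that if $\pi$ is the Shintani lift of an irreducible representation $\rho$ of $G^{op}(F)$, then
\begin{equation}\label{eq:yang}
\lambda(B_{\pi,\psi})=\varepsilon(\pi)\,\frac{\dim\rho}{\dim\pi}\,\frac{|G(E)|}{|G^{op}(F)|}
\end{equation}
for some sign $\varepsilon(\pi)$. The hypothesis is a character identity on all of $G(E)$. It is not necessary for distinction, even for $\SL_2$ \cite[\S3]{AM1}.

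We replace Shintani lifting by a base change map defined on parameters. Let $G^*$ be the dual group of $G^{op}$. The $\psi$-generic irreducible representations $\pi_s$ of $G(E)$ are indexed by the semisimple classes $(s)$ of $G^*(E)$. Likewise, for a nondegenerate character $\psi'$ attached to $\psi$, the $\psi'$-generic irreducible representations $\rho_t$ of $G^{op}(F)$ are indexed by the semisimple classes $(t)$ of $G^*(F)$. The inclusion $G^*(F)\subset G^*(E)$ defines
\[
\BC(\rho_t)=\pi_t .
\]
Thus $\BC^{-1}(\pi_s)$ is the set of $G^*(F)$-classes contained in the $G^*(E)$-class of $s$. The following theorem holds for every $G$ and every $q$.

\begin{thm}\label{thm:main}
Let $\psi$ be a nondegenerate character of $U(E)$ trivial on $U(F)$, and let $\pi$ be any irreducible $\psi$-generic representation of $G(E)$.
\begin{enumerate}
\item The period of the Bessel function is
\[
\lambda(B_{\pi,\psi})=\frac{|G(E)|}{|G^{op}(F)|}\sum_{\rho\in\BC^{-1}(\pi)}\frac{\dim\rho}{\dim\pi}.
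\]
\item We have $m(\pi)=|\BC^{-1}(\pi)|$. The functions $\varphi_\rho$, $\rho\in\BC^{-1}(\pi)$, defined in \eqref{eq:basis} form an orthogonal basis of $\cW(\pi,\psi)^{G(F)}$.
\end{enumerate}
Moreover, every distinguished irreducible generic representation of $G(E)$ is generic for some nondegenerate character trivial on $U(F)$.
\end{thm}

Let $\sigma$ denote the Frobenius map of $G^{op}$.

\begin{cor}\label{cor:main}
For $\pi$ and $\psi$ as above, the following are equivalent:
\begin{enumerate}
\item[(a)] $\pi$ is distinguished;
\item[(b)] $\lambda(B_{\pi,\psi})\ne0$;
\item[(c)] $\pi$ lies in the image of $\BC$.
\end{enumerate}
They imply $\pi^\sigma\cong\pi$, and the converse holds when the centre of $G$ is connected. The sign in \eqref{eq:yang} is always $+1$.
\end{cor}

So the Bessel function is a test vector for every distinguished $\psi$-generic representation. When the centre is connected, generic representations are uniform and the value of $m(\pi)$ is contained in \cite{Pr1}. In that case the new point is the unconditional period formula. In general $m(\pi)$ can exceed one, and $\pi^\sigma\cong\pi$ does not imply distinction (Example \ref{ex:sl2}).

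The proof starts from the comparison made in \cite{AM1,Ya}, which expresses $\lambda(B_{\pi,\psi})$ through the trace of $\sigma$ on $\pi$. The main step is to compute this trace without knowing the Shintani descent of $\pi$. For this we use Deligne--Lusztig varieties of $G\times G$ and a theorem of Dudas \cite{Du}. A count of $U(E)$-orbits on $G(E)/G(F)$ and Clifford theory then give the multiplicities.

Our second result drops genericity. Let $(G,\tilde G)$ be $(\SL_n,\GL_n)$ or $(\SU_n,\mathrm U_n)$, the unitary groups being defined by the antidiagonal form. Thus $\tilde G(E)=\GL_n(E)$ and $U$ is upper triangular. Put $C=\det\tilde G(F)\subset E^\times$. Take $\psi(u)=\psi_1(\sum u_{i,i+1})$, where the nontrivial character $\psi_1$ of $E$ is trivial on $F$ in the linear case, and on the elements of trace zero in the unitary case. For a composition $\kappa$ of $n$, define $\psi_\kappa$ by omitting from the sum the indices $i=\kappa_1,\kappa_1+\kappa_2,\dots$. By \cite{Ze}, for each irreducible representation $\tilde\pi$ of $\GL_n(E)$ there is a largest partition $\mu$, in the dominance order, such that $\psi_\mu$ occurs in $\tilde\pi$, and $\psi_\mu$ occurs exactly once.

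\begin{thm}\label{thm:A}
Let $G=\SL_n$ or $\SU_n$, with $n$ and $q$ arbitrary. Let $\pi$ be any irreducible representation of $G(E)$, let $\tilde\pi$ be an irreducible representation of $\GL_n(E)$ containing it, and let $\mu$ be the partition of $\tilde\pi$. Let $e\in\{0,1,2\}$ be the number of isomorphism classes of $\sigma$-invariant twists $\tilde\pi\otimes(\chi\circ\det)$, counted modulo twisting by characters of $E^\times/C$. Then $m(\pi)=e$ if $\pi$ contains a conjugate of $\psi_\mu$ by a diagonal element of $\tilde G(F)$, and $m(\pi)=0$ otherwise.
\end{thm}

This determines the multiplicities studied in \cite{SS} with no ambiguity and no condition on $p$, and it covers $\SU_n$ as well. Generic packets of $\SL_n(E)$ were studied in \cite{AM1}, and $p$-adic analogues are in \cite{AP,AM2}. For the other groups with disconnected centre, we do not determine $m(\pi)$ for non-generic $\pi$.

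Section \ref{s:prelim} fixes notation, and Section \ref{s:bessel} treats Bessel functions and orbits. Base change is discussed in Section \ref{s:bc}, and the trace of $\sigma$ is computed in Section \ref{s:trace}. Theorems \ref{thm:main} and \ref{thm:A} are proved in Sections \ref{s:main} and \ref{s:A}.

\section{General notations and preliminaries}\label{s:prelim}

Algebraic groups are identified with their $\bar F$-points. Let $\sigma_0$ be the Frobenius map of $G$, and let $B=TU$ be a Borel subgroup and maximal torus defined over $F$. Put $N=N_G(T)$ and $W=N/T$. Write $\ell$ for the length function, $w_0$ for the longest element and $\Pi$ for the set of absolute simple roots. Let $U_1$ be generated by the non-simple positive root groups. A character of $U(E)$ is \emph{nondegenerate} if it is trivial on $U_1(E)$ and nontrivial on each of the factors of $U(E)/U_1(E)$, which are indexed by the $\sigma_0^2$-orbits in $\Pi$.

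We identify $\bar{\mathbb Q}_l$ with $\C$ for a prime $l\ne p$. For an automorphism $\gamma$ of finite order of a variety $Z$, put $\cL(\gamma,Z)=\sum_i(-1)^i\tr(\gamma\mid H^i_c(Z))$. If $\xi$ is a character of a unipotent subgroup acting on a space $V$, then $V^\xi$ denotes the $\xi$-eigenspace.

\subsection{Pinnings and the duality involution}
We recall the setting of \cite[\S\S2, 3, 6]{Ya}. Fix a nontrivial character $\psi_0$ of $E$ trivial on $F$. Any nondegenerate character of $U(E)$ trivial on $U(F)$ has the form $\psi=\psi_0\circ f$, where $f:U\to\mathbb G_a$ is the sum of the simple root coordinates for an $F$-pinning $\{x_\alpha\}$. The duality involution $\iota$ of this pinning is the $F$-automorphism with
\[
\iota(t)=w_0(t)^{-1}\quad(t\in T),\qquad \iota(x_\alpha(a))=x_{-w_0\alpha}(-a)\quad(\alpha\in\Pi).
\]
The group $G^{op}$ is the form of $G$ with Frobenius map $\sigma=\sigma_0\iota$. So $G^{op}(F)=G^\sigma$ and $G(E)=G^{\sigma^2}$. We have
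\[
f(\sigma_0u)=f(u)^q,\qquad f(\sigma u)=-f(u)^q,\qquad \psi\circ\sigma=\psi .
\]

Put $E^-=\{x\in E:x^q=-x\}$. There is a unique character $\psi_0'$ of $E^-$ with $\psi_0(x)=\psi_0'(x-x^q)$, and $\psi'=\psi_0'\circ f$ is a nondegenerate character of $U^\sigma$. The representations of $G(E)$ and $G^\sigma$ induced from $\psi$ and $\psi'$ are multiplicity free \cite[Theorem 49]{St}.

\subsection{Relevant elements}
For $n\in N$ put $U_n=U\cap nUn^{-1}$, and let
\[
\cR=\{n\in N: f(n^{-1}un)=f(u)\text{ for all }u\in U_n\}.
\]
This set is stable under $\sigma_0$ and $\iota$. By \cite[Corollary 4.7, Remark 4.8]{Ya}, applied over a finite field over which $n$ is rational,
\begin{equation}\label{eq:iota}
\iota(n)=n^{-1}\qquad(n\in\cR).
\end{equation}

\begin{lem}\label{lem:rel}
Let $n\in N$. In each of the following cases, the stated condition is equivalent to $n\in\cR$.
\begin{enumerate}
\item If $\sigma_0(n)=n^{-1}$: $\psi$ is trivial on $\{u\in U_n:n\sigma_0(u)n^{-1}=u\}$.
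\item If $\sigma(n)=n$: $\psi'(n^{-1}un)=\psi'(u)$ for all $u\in U_n^\sigma$.
\item If $\sigma^2(n)=n$: $\psi(n^{-1}un)=\psi(u)$ for all $u\in U_n(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $V=U_n/(U_1\cap nU_1n^{-1})$ is a direct product of root groups, hence a vector space. Both $f$ and $f_n(u)=f(n^{-1}un)$ are linear forms on $V$, and $n\in\cR$ means that $f=f_n$. In each case the Frobenius map concerned acts semilinearly on $V$, so its fixed points span $V$. They lift to fixed points in $U_n$ by Lang's theorem.

In (1) put $\phi=\ad(n)\sigma_0$, so that $\phi^2=\sigma_0^2$. For $v\in V^\phi$ we have $f(v)\in E$ and $f_n(v)=f(v)^q$. The $F$-subspace $f(V^\phi)$ of $E$ is killed by $\psi_0$ if and only if it lies in $F$, that is, if and only if $f=f_n$ on $V^\phi$. In (2), the $F$-subspace $(f-f_n)(V^\sigma)$ of the line $E^-$ is killed by $\psi_0'$ only if it is zero. Case (3) is the same, with $E$ in place of $E^-$.
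\end{proof}

\section{Bessel functions and symmetric spaces}\label{s:bessel}

For $\phi\in\{\sigma_0,\sigma\}$ put $X_\phi=\{x\in G:\phi(x)=x^{-1}\}\subset G(E)$. By Lang's theorem, the action $g\cdot x=gx\phi(g)^{-1}$ identifies $X_\phi$ with $G(E)/G^\phi$.

\begin{lem}\label{lem:orbits}
The $U(E)$-orbits in $X_\phi$ are the sets $UnU\cap X_\phi$ with $n\in N\cap X_\phi$. The $U(F)$-double cosets in $G(F)$ are the sets $UnU\cap G(F)$ with $n\in N(F)$. In both cases distinct $n$ give distinct sets, and the set attached to $n$ has $q^{\dim UnU}$ elements.
\end{lem}

\begin{proof}
The orbits of $U\times U$ on $G$ are the pairwise distinct sets $UnU$, $n\in N$, and the stabilizers are connected. The action is compatible with the Frobenius maps $(u,u')\mapsto(\phi u',\phi u)$ and $g\mapsto\phi(g)^{-1}$, and also with $\sigma_0$. Now apply Lang's theorem, and recall that a connected unipotent group of dimension $r$ over $F$ has $q^r$ rational points.
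\end{proof}

\begin{prop}\label{prop:count}
The following numbers are all equal to $|\cR^\sigma|$:
\begin{enumerate}
\item the sum of $m(\pi)$ over the irreducible $\psi$-generic $\pi$;
\item the number of irreducible $\psi'$-generic representations of $G^{op}(F)$;
\item the number of $\sigma$-invariant irreducible $\psi$-generic representations of $G(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first number is $\dim\C[X_{\sigma_0}]^\psi$. It counts the $U(E)$-orbits on whose stabilizers $\psi$ is trivial. By Lemmas \ref{lem:orbits} and \ref{lem:rel}(1), these correspond to the $n\in\cR$ with $\sigma_0(n)=n^{-1}$. By \eqref{eq:iota} this condition says $\sigma(n)=n$.

The second number is the dimension of the commutative Hecke algebra of $(G^\sigma,U^\sigma,\psi')$. That algebra has a basis indexed by $\cR^\sigma$, by Lemma \ref{lem:rel}(2).

Finally, let $e_\psi\in\C[U(E)]$ be the idempotent of $\psi$. The algebra $e_\psi\C[G(E)]e_\psi$ has two bases permuted by $\sigma$: its primitive idempotents, and the elements $e_\psi ne_\psi$ with $n\in\cR\cap G(E)$. Computing the trace of $\sigma$ in both bases gives the third equality.
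\end{proof}

Let $I_\sigma\varphi=\varphi\circ\sigma$ for $\varphi$ in the representation of $G(E)$ induced from $\psi$. If $\pi$ is irreducible and $\psi$-generic and $\pi^\sigma\cong\pi$, then $I_\sigma$ preserves $\cW(\pi,\psi)$ and fixes $B_{\pi,\psi}$. We then put
\[
d_\sigma(\pi)=\tr(I_\sigma\mid\cW(\pi,\psi)).
\]
If $\pi^\sigma\not\cong\pi$ we put $d_\sigma(\pi)=0$. The next proposition is what the arguments of \cite[\S3]{AM1} and \cite[\S6]{Ya} give in the absence of a lifting hypothesis.

\begin{prop}\label{prop:period}
For every irreducible $\psi$-generic $\pi$ we have $\lambda(B_{\pi,\psi})=|X_\sigma|\,d_\sigma(\pi)/\dim\pi$.
\end{prop}

\begin{proof}
Write $B_\pi=B_{\pi,\psi}$. This function is constant on $U(F)$-double cosets and on $U(E)$-orbits in $X_\sigma$. By Lemma \ref{lem:rel}(3) it vanishes on $N(E)\smallsetminus\cR$. By \eqref{eq:iota}, $\cR\cap G(F)=\cR\cap X_\sigma$. So Lemma \ref{lem:orbits} gives $\lambda(B_\pi)=\sum_{x\in X_\sigma}B_\pi(x)$.

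The operator $z=\sum_{x\in X_\sigma}xI_\sigma$ commutes with $G(E)$. Hence it acts on $\cW(\pi,\psi)$ by a scalar, namely
\[
(zB_\pi)(1)=\sum_{x\in X_\sigma}B_\pi(\sigma x)=\lambda(B_\pi).
\]
On the other hand $z$ maps $\cW(\pi,\psi)$ into $\cW(\pi^\sigma,\psi)$, so the scalar is zero unless $\pi^\sigma\cong\pi$. In the latter case each $xI_\sigma$ is conjugate to $I_\sigma$, and we conclude by taking the trace of $z$.
\end{proof}

\section{The opposition group and base change}\label{s:bc}

Let $(G^*,\sigma)$ be dual to $(G,\sigma)$. Then $(G^*,\sigma^2)$ is dual to $(G,\sigma^2)$. We use the following standard facts \cite[\S5]{DL}, \cite[Chapters 13, 14]{DM1}.

The irreducible representations of $G^\sigma$ are partitioned into rational Lusztig series, indexed by the semisimple classes $(t)$ of $G^{*\sigma}$. Each series contains exactly one $\psi'$-generic member $\rho_t$. A $\sigma$-stable maximal torus $S$ and a character $\theta$ of $S^\sigma$ determine a class $(t)$, and all classes arise in this way. Then $\rho_t$ is the only $\psi'$-generic constituent of the Deligne--Lusztig character $R_S(\theta)$, and we also write it $\rho_{S,\theta}$. The same statements hold for $G(E)$ and $\psi$.

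Let $\Nm:S^{\sigma^2}\to S^\sigma$ be the norm. The pair $(S,\theta\circ\Nm)$ determines the class of the same element $t$ in $G^{*\sigma^2}$. So the map $\BC$ of the introduction satisfies
\begin{equation}\label{eq:bc}
\BC(\rho_{S,\theta})=\pi_{S,\theta\circ\Nm}.
\end{equation}
It is the map on generic representations that underlies the norm map of Curtis and Shoji \cite{CS}. If the centre of $G$ is connected, then centralizers of semisimple elements of $G^*$ are connected, so $\BC$ is injective.

\subsection{Deligne--Lusztig varieties}
For $w\in W$ with representative $\dot w$, put
\[
Y_w=\{xU:x^{-1}\sigma(x)\in U\dot wU\},\qquad T_w=\{t\in T:w(\sigma t)=t\}.
\]
The group $G^\sigma\times T_w$ acts on $Y_w$. Put $X_w=Y_w/T_w$. For a character $\theta$ of $T_w$, let $R_w^\theta$ be the character of $\sum_i(-1)^iH^i_c(Y_w)_\theta$, and let $\rho_{w,\theta}$ be its $\psi'$-generic constituent. The main theorem of \cite{Du}, with coefficients in characteristic zero, reads as follows. It holds for any connected reductive group over a finite field and any nondegenerate character.

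\begin{thm}[Dudas]\label{thm:dudas}
The space $H^i_c(Y_w)_\theta^{\psi'}$ has dimension one if $i=\ell(w)$, and is zero otherwise.
\end{thm}

We also apply it to $G\times G$ with the Frobenius map $(x,y)\mapsto(\sigma y,\sigma x)$. We identify the group of fixed points with $G(E)$ by $g\mapsto(g,\sigma g)$. The variety and the finite torus attached to $(w,w)$ are
\begin{align*}
\bY_w&=\{(xU,yU):x^{-1}\sigma(y)\in U\dot wU,\ y^{-1}\sigma(x)\in U\dot wU\},\\
\bT_w&=\{(a,b)\in T\times T:a=w(\sigma b),\ b=w(\sigma a)\}.
\end{align*}
The norm $\bT_w\to T_w$ is the surjection $(a,b)\mapsto ab$. Put $\bX_w=\bY_w/\bT_w$ and
\[
M^i_{w,\theta}=H^i_c(\bY_w)_{\theta\circ\Nm}.
\]

Let $S$ be a $\sigma$-stable torus of type $w$. Then $\sum_i(-1)^iM^i_{w,\theta}$ is the Deligne--Lusztig character $R_S(\theta\circ\Nm)$ of $(G,\sigma^2)$. Indeed, Deligne--Lusztig characters do not depend on the Borel subgroup containing the torus \cite[Corollary 4.3]{DL}, and for a Borel subgroup of the form $B'\times\sigma(B')$ the variety of $G\times G$ is that of $(G,\sigma^2)$. By Theorem \ref{thm:dudas} and \eqref{eq:bc} we obtain:
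\begin{equation}\label{eq:unique}
\begin{gathered}
\text{the only $\psi$-generic constituent of $\textstyle\bigoplus_iM^i_{w,\theta}$ is $\BC(\rho_{w,\theta})$;}\\
\text{it occurs once, in degree $2\ell(w)$.}
\end{gathered}
\end{equation}

The swap $\tau(xU,yU)=(yU,xU)$ acts on $\bY_w$ and satisfies $\tau g\tau=\sigma(g)$ for $g\in G(E)$. It preserves each $M^i_{w,\theta}$. In particular, every representation in the image of $\BC$ is $\sigma$-invariant. We define
\[
\bR_w^\theta(g)=\sum_i(-1)^i\tr(g\tau\mid M^i_{w,\theta}),\qquad g\in G(E).
\]

\section{The twisted dimension of a generic representation}\label{s:trace}

This section is devoted to the following identity.

\begin{thm}\label{thm:trace}
For every irreducible $\psi$-generic representation $\pi$ of $G(E)$,
\[
d_\sigma(\pi)=\sum_{\rho\in\BC^{-1}(\pi)}\dim\rho .
\]
\end{thm}

The functions $\bR_w^\theta$ are Deligne--Lusztig characters of a disconnected group in the sense of Digne and Michel \cite{DM2}, and Lemmas \ref{lem:unip} and \ref{lem:delta} are variants of results in that theory. Their use for Shintani descent goes back to Digne \cite{Di}; see also Gyoja \cite{Gy} for lifts of regular characters. We give direct proofs, valid for all $q$.

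\begin{lem}\label{lem:unip}
Let $g\in G(E)$. If $g\sigma(g)$ is unipotent, then $\bR_w^\theta(g)=\cL(g\tau,\bX_w)$ for every $\theta$. Otherwise $\sum_\theta\bR_w^\theta(g)=0$.
\end{lem}

\begin{proof}
We have
\[
\bR_w^\theta(g)=|\bT_w|^{-1}\sum_{s\in\bT_w}\theta(\Nm\,s)^{-1}\cL(g\tau s,\bY_w).
\]
Suppose that $\cL(g\tau s,\bY_w)\ne0$. By \cite[Theorem 3.2]{DL}, the $p'$-part of $g\tau s$ has a fixed point, and hence so does the $p'$-part of its square. The square acts on the first coordinate by $xU\mapsto g\sigma(g)\,x\,\Nm(s)\,U$. So the semisimple part of $g\sigma(g)$ is conjugate in $G$ to $\Nm(s)^{-1}$.

If $g\sigma(g)$ is unipotent, only the terms with $\Nm(s)=1$ survive, so the sum equals its value at $\theta=1$. Otherwise these terms vanish, and they are the only ones that contribute to the sum over $\theta$.
\end{proof}

For a $\sigma$-stable subset $J\subset\Pi$, let $W_J$ be the corresponding parabolic subgroup of $W$ and put $\epsilon_J=(-1)^{|J/\sigma|}$. Define
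\[
c_w=\frac1{|U^\sigma|\,|T_w|}\sum_{J:\,w\in W_J}\frac{\epsilon_J}{|W_J|}.
\]

\begin{lem}\label{lem:delta}
The function $\sum_{w,\theta}c_w\bR_w^\theta$ on $G(E)$ is the characteristic function of $X_\sigma$. The function $\sum_{w,\theta}c_wR_w^\theta$ on $G^\sigma$ is the characteristic function of $\{1\}$.
\end{lem}

\begin{proof}
Put $v=g\sigma(g)$. By Lemma \ref{lem:unip}, the first function vanishes at $g$ unless $v$ is unipotent. In that case its value is
\begin{equation}\label{eq:alt}
\frac1{|U^\sigma|}\sum_J\frac{\epsilon_J}{|W_J|}\sum_{w\in W_J}\cL(g\tau,\bX_w).
\end{equation}

Let $\bX_{w,w'}$ be the variety of pairs of Borel subgroups $(B_1,B_2)$ such that $(B_1,\sigma B_2)$ and $(B_2,\sigma B_1)$ are in relative positions $w$ and $w'$. Then $\bX_{w,w}=\bX_w$, and $g\tau$ maps $\bX_{w,w'}$ to $\bX_{w',w}$. So the inner sum in \eqref{eq:alt} is the Lefschetz number of $g\tau$ on
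\[
\bigsqcup_{w,w'\in W_J}\bX_{w,w'}=\bigsqcup_P\mathcal B_P\times\mathcal B_{\sigma P}.
\]
Here $P$ runs over the $\sigma^2$-stable parabolic subgroups of type $J$, and $\mathcal B_P$ is the variety of Borel subgroups of $P$.

Put $\phi=\ad(g)\sigma$. The component indexed by $P$ is $g\tau$-stable exactly when $\phi P=P$. Since $\phi^2=\ad(v)\sigma^2$, we then have $v\in P$. The cohomology of $\mathcal B_P$ lies in even degrees and the connected group $P$ acts trivially on it. By the K\"unneth formula, the contribution of this component is $\cL(v,\mathcal B_P)=|W_J|$.

Now $\phi$ is a Frobenius map and $v\in G^\phi$. The parabolic subgroups just counted are the $\phi$-stable ones of type $J$ that contain $v$. Therefore \eqref{eq:alt} is $|U^\sigma|^{-1}$ times the value at $v$ of the Steinberg character of $G^\phi$. As $v$ is unipotent, this is $1$ if $v=1$ and $0$ otherwise. Finally, $v=1$ means $g\in X_\sigma$.

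The second statement is the untwisted form of this argument. The function $\sum_\theta R_w^\theta$ equals $|T_w|R_w^1$ on unipotent elements and vanishes elsewhere. Moreover, $|W_J|^{-1}\sum_{w\in W_J}R_w^1$ is the permutation character of $G^\sigma$ on its parabolic subgroups of type $J$.
\end{proof}

\begin{lem}\label{lem:sign}
The swap $\tau$ acts on the line $(M^{2\ell(w)}_{w,\theta})^\psi$ by $(-1)^{\ell(w)}$.
\end{lem}

\begin{proof}
We may assume that $G$ is not a torus. By \eqref{eq:unique}, the eigenvalue is
\[
|U(E)|^{-1}\sum_{u\in U(E)}\psi(u)^{-1}\bR_w^\theta(u).
\]
By Lemma \ref{lem:unip}, this is the alternating trace of $\tau$ on $H^*_c(\bX_w)^\psi$.

As in \cite{Du}, we stratify by Bruhat cells. For $y,y'\in W$, the pairs $(B_1,B_2)\in\bX_w$ with $B_1$ conjugate under $U$ to ${}^yB$, and $B_2$ conjugate under $U$ to ${}^{y'}B$, form a $U(E)$-stable stratum. Only the strata with $y=y'$ contribute to the trace of $\tau$. Put
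\begin{gather*}
Z_y=U\cap\dot yB\dot wB\sigma(\dot y)^{-1},\\
\hat\bX_y=\{(u,u')\in U\times U:u^{-1}\sigma(u')\in Z_y,\ u'^{-1}\sigma(u)\in Z_y\}.
\end{gather*}
The map $(u,u')\mapsto({}^{uy}B,{}^{u'y}B)$ makes $\hat\bX_y$ an affine space bundle over the stratum $(y,y)$, equivariantly for $U(E)$ and $\tau$. So we may replace the stratum by $\hat\bX_y$, which is a $U(E)$-torsor over $Z_y\times Z_y$.

The character $\psi$ is the composite of $\psi_0'$ with the surjection $U(E)\to E^-$, $u\mapsto f(u)-f(u)^q$. Setting $a=f(u)+f(u')$ identifies the quotient of $\hat\bX_y$ by the kernel of this surjection with the $E^-$-torsor
\[
\{(z,z',a)\in Z_y\times Z_y\times\mathbb G_a:-a-a^q=f(z)+f(z')\}.
\]
Here $\tau$ exchanges $z$ and $z'$ and fixes $a$. This torsor is also the quotient of $C_y\times C_y$ by the antidiagonal copy of $E^-$, compatibly with the swap, where
\[
C_y=\{(z,a)\in Z_y\times\mathbb G_a:-a-a^q=f(z)\}.
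\]
Put $K_y=H^*_c(C_y)^{\psi_0'}$. Then $H^*_c(\hat\bX_y)^\psi=K_y\otimes K_y$, with $\tau$ acting as the graded swap. Its alternating trace is the Euler characteristic of $K_y$.

The same stratification applies to $X_w$. The variety $\{u\in U:u^{-1}\sigma(u)\in Z_y\}$ is an affine space bundle over the stratum indexed by $y$, and its quotient by the kernel of $f:U^\sigma\to E^-$ is $C_y$. So the sum over $y$ of the Euler characteristics of the $K_y$ is the Euler characteristic of $H^*_c(X_w)^{\psi'}$. By Theorem \ref{thm:dudas} this is $(-1)^{\ell(w)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
If $\pi^\sigma\not\cong\pi$, both sides vanish. Otherwise extend $\pi$ to $G(E)\rtimes\langle\sigma\rangle$ by means of $I_\sigma$. The inner product on $G(E)$ of $\bR_w^\theta$ with $g\mapsto\tr(\pi(g)I_\sigma)$ is the alternating trace of $\sigma$ on $\Hom_{G(E)}(\pi,M^*_{w,\theta})$.

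By \eqref{eq:unique}, this space is zero unless $\pi=\BC(\rho_{w,\theta})$. In that case evaluation at the $I_\sigma$-fixed vector $B_{\pi,\psi}$ identifies it with the line in Lemma \ref{lem:sign}. So the first part of Lemma \ref{lem:delta} gives
\[
\frac{|X_\sigma|}{|G(E)|}\,d_\sigma(\pi)=\sum_{(w,\theta):\ \BC(\rho_{w,\theta})=\pi}(-1)^{\ell(w)}c_w .
\]
Its second part and Theorem \ref{thm:dudas} give, for each irreducible $\psi'$-generic $\rho$,
\[
\frac{\dim\rho}{|G^\sigma|}=\sum_{(w,\theta):\ \rho_{w,\theta}=\rho}(-1)^{\ell(w)}c_w .
\]
Sum the last identity over $\BC^{-1}(\pi)$ and use $|X_\sigma|=|G(E)|/|G^\sigma|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Part (1) follows at once from Proposition \ref{prop:period} and Theorem \ref{thm:trace}.

\subsection{Connected centre}

\begin{prop}\label{prop:conn}
Suppose that the centre of $G$ is connected, and let $\pi$ be irreducible and $\psi$-generic. Then $\pi$ lies in the image of $\BC$ if and only if $\pi^\sigma\cong\pi$. In this case $\cW(\pi,\psi)^{G(F)}$ is a line, spanned by a function that does not vanish at $1$. Otherwise $m(\pi)=0$.
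\end{prop}

\begin{proof}
Since $\BC$ is injective, its image has $|\cR^\sigma|$ elements by Proposition \ref{prop:count}. The image consists of $\sigma$-invariant representations, so by the same proposition it contains all of them. For $\pi$ in the image, the invariant function $\sum_{h\in G(F)}\pi(h)B_{\pi,\psi}$ takes at $1$ the value $\lambda(B_{\pi,\psi})$, which is nonzero by part (1). So $m(\pi)\ge1$ on the image. Since $\sum_\pi m(\pi)=|\cR^\sigma|$, we must have $m(\pi)=1$ on the image and $m(\pi)=0$ off it.
\end{proof}

\subsection{Clifford theory}
Choose a regular embedding $G\subset\tilde G$ over $F$. Thus $\tilde G$ is connected reductive with connected centre and has the same derived group as $G$. Let $\tilde T\supset T$ be its maximal torus and put $D=\tilde G/G$. The involution $\iota$ extends to $\tilde G$ and acts on $D$ by inversion. By Lang's theorem, $\tilde T(F)\to D(F)$ and $\tilde T(E)\to D(E)$ are surjective.

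Let $\tilde\pi$ be an irreducible representation of $\tilde G(E)$. Suppose that a character $\xi$ of $U(E)$ occurs in $\tilde\pi$ exactly once, with eigenvector $v$. Let $A$ be the group of characters $\omega$ of $D(E)$ with $\tilde\pi\otimes\omega\cong\tilde\pi$, and let $A_0$ be the subgroup of those trivial on $D(F)$. For $\omega\in A$ there is a unique operator $I_\omega$ with
\begin{equation}\label{eq:Iomega}
I_\omega\tilde\pi(g)=\omega(g)^{-1}\tilde\pi(g)I_\omega,\qquad I_\omega v=v .
\end{equation}
These operators define an action of $A$. For a character $\chi$ of $D(F)$, let $L_\chi$ be the $\chi$-eigenspace of $\tilde G(F)$ in $\tilde\pi$, and put $\Xi=\{\chi:L_\chi\ne0\}$. Since $I_\omega L_\chi=L_{\chi\omega}$, the group $A$ acts on $\Xi$. The next lemma adapts the method used for $\SL_n$ in \cite{AP,AM1}.

\begin{lem}\label{lem:clifford}
Suppose that for each $\chi\in\Xi$ the space $L_\chi$ is a line on which $A_0$ acts trivially. Let $\pi$ be an irreducible constituent of $\tilde\pi|_{G(E)}$. Then $m(\pi)=|\Xi/A|$ if $\pi$ contains a $\tilde T(F)$-conjugate of $\xi$, and $m(\pi)=0$ otherwise.
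\end{lem}

\begin{proof}
Decomposing $\mathrm{End}_{G(E)}(\tilde\pi)$ under the abelian group $D(E)$ shows that the $I_\omega$ form a basis of it. So the constituents of $\tilde\pi|_{G(E)}$ are the eigenspaces $\pi_c$, where $c$ runs over the characters of $A$. We have $v\in\pi_1$, and $\tilde\pi(t)\pi_1=\pi_c$ with $c(\omega)=\omega(t)^{-1}$. Hence $\pi_c$ contains a $\tilde T(F)$-conjugate of $\xi$ if and only if $c$ is trivial on $A_0$.

By hypothesis, $\tilde\pi^{G(F)}=\bigoplus_{\chi\in\Xi}L_\chi$ is the sum of $|\Xi/A|$ copies of the regular representation of $A/A_0$. Its $c$-eigenspace is $\pi_c^{G(F)}$, and the lemma follows.
\end{proof}

\subsection{The general case}
Let $\tilde\pi$ be irreducible and $\psi$-generic, realized in its Whittaker model, and take $\xi=\psi$. Then $I_\omega$ is multiplication by the function $\omega$. Every character $\chi$ of $D(F)$ extends to $D(E)$, and $L_\chi$ is the space of $\tilde G(F)$-invariants of $\tilde\pi\otimes\chi^{-1}$. By Proposition \ref{prop:conn}, each nonzero $L_\chi$ is spanned by a function $\varphi_\chi$ with $\varphi_\chi(1)=1$. Consequently
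\begin{equation}\label{eq:perm}
I_\omega\varphi_\chi=\varphi_{\chi\omega},
\end{equation}
and Lemma \ref{lem:clifford} applies.

All nondegenerate characters of $U(E)$ are conjugate under $\tilde T(E)$. So every irreducible generic representation of $G(E)$ occurs in such a $\tilde\pi$. The $\tilde T(F)$-conjugates of $\psi$ are trivial on $U(F)$, so the lemma gives the last assertion of Theorem \ref{thm:main}.

Now let $\pi=\pi_1$ be the $\psi$-generic constituent of $\tilde\pi$, so that $m(\pi)=|\Xi/A|$. We must identify $\Xi/A$ with $\BC^{-1}(\pi)$. The irreducible representations of $\tilde G(E)$ lying over $\pi$ are the twists of $\tilde\pi$. Hence $\Xi/A$ is the set of $\tilde G(F)$-distinguished irreducible representations over $\pi$, modulo twisting by characters of $D(E)/D(F)$.

Deligne--Lusztig characters are compatible with twisting by characters of $D^\sigma$ or $D(E)$, and with restriction from $\tilde G$ to $G$ \cite[Chapter 13]{DM1}. So \eqref{eq:bc} gives two properties of base change for $\tilde G$:
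\begin{itemize}
\item $\BC(\tilde\rho\otimes\eta)=\BC(\tilde\rho)\otimes(\eta\circ\Nm)$ for every character $\eta$ of $D^\sigma$;
\item if $\rho$ is the $\psi'$-generic constituent of $\tilde\rho|_{G^\sigma}$, then $\BC(\tilde\rho)$ lies over $\BC(\rho)$.
\end{itemize}
The norm $d\mapsto d\,\sigma_0(d)^{-1}$ identifies $D(E)/D(F)$ with $D^\sigma$. By Proposition \ref{prop:conn}, $\BC$ is a bijection from the generic irreducible representations of $\tilde G^\sigma$ to the distinguished generic irreducible representations of $\tilde G(E)$. Therefore $\Xi/A$ is in bijection with the set of generic $\tilde\rho$ such that $\BC(\tilde\rho)$ lies over $\pi$, taken modulo twists. Finally, the twist classes of generic $\tilde\rho$ correspond bijectively to the $\psi'$-generic $\rho$. This proves that $m(\pi)=|\BC^{-1}(\pi)|$.

For $\rho\in\BC^{-1}(\pi)$ choose $\tilde\rho$ over $\rho$, write $\tilde B$ for the Bessel function of $\BC(\tilde\rho)$, and put
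\begin{equation}\label{eq:basis}
\varphi_\rho(g)=\sum_{h\in\tilde G(F)}\tilde B(gh)\Big/\sum_{h\in\tilde G(F)}\tilde B(h),\qquad g\in G(E).
\end{equation}
This is the restriction to $G(E)$ of $\varphi_\chi$, for any $\chi$ in the $A$-orbit corresponding to $\rho$. Restriction of functions to $G(E)$ kills $\pi_c$ for $c\ne1$, and maps $\pi_1$ isomorphically onto $\cW(\pi,\psi)$. By \eqref{eq:perm}, the projection of $\varphi_\chi$ to $\pi_1$ is the average of the $\varphi_{\chi\omega}$ over $\omega\in A$. The lines $L_\chi$ are mutually orthogonal, so these averages, one for each orbit, form an orthogonal basis of $\pi_1^{G(F)}$. This completes the proof of Theorem \ref{thm:main}. \qed

\medskip
Corollary \ref{cor:main} follows from the theorem, Proposition \ref{prop:conn}, and the $\sigma$-invariance of the image of $\BC$. The assertion on the sign holds because $\lambda(B_{\pi,\psi})\ge0$.

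\begin{rem}\label{rem:two}
Suppose that the twists of $\tilde\pi$ are $\tilde G(F)$-distinguished exactly when they are $\sigma$-invariant, as in the generic case. If $\Xi\ne\emptyset$, we may twist so that $\tilde\pi^\sigma\cong\tilde\pi$. Then $\Xi$ consists of the restrictions to $D(F)$ of the characters $\chi$ with $\chi\cdot(\chi\circ\sigma_0)\in A$. So $\Xi$ is a group, and $\Xi/A$ is killed by $2$. In particular, the multiplicity in Theorem \ref{thm:main} is zero or a power of $2$. If $D(F)$ is cyclic, then $|\Xi/A|\le2$.
\end{rem}

\begin{example}\label{ex:sl2}
Let $G=\SL_2$ with $q$ odd, so that $G^{op}\cong\SL_2$ and $G^*=\mathrm{PGL}_2$. The two classes of involutions of $\mathrm{PGL}_2(F)$ both lie in the split class of $\mathrm{PGL}_2(E)$. So the fibre over the $\psi$-generic representation $\pi$ of dimension $(q^2+1)/2$ has two members, of dimensions $(q\pm1)/2$. We get $m(\pi)=2$ and $\lambda(B_{\pi,\psi})/|G(F)|=2q/(q^2-1)$, which explains the value computed in \cite[\S3]{AM1}. The $\psi$-generic representation of dimension $(q^2-1)/2$ is $\sigma$-invariant, but its fibre is empty, so it is not distinguished.
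\end{example}

\section{Non-generic representations of $\SL_n(E)$}\label{s:A}

We keep the notation of Theorem \ref{thm:A}. Put $G_k=\GL_k(E)$, and let $Q_k$ be the antidiagonal matrix of ones. Let $H_k\subset G_k$ be the group of fixed points of $\sigma_0$, where $\sigma_0(g)=\bar g$ in the linear case and $\sigma_0(g)=Q_k\,{}^t\bar g^{-1}Q_k$ in the unitary case. Since $\iota(g)$ is conjugate to $g^{-1}$, we have $\tilde\pi^\sigma\cong(\tilde\pi^{\sigma_0})^\vee$.

\begin{prop}\label{prop:A}
Let $\omega$ be a character of $E^\times/C$. Let $\tilde\pi$ be an irreducible representation of $G_n$ with $\tilde\pi\otimes(\omega\circ\det)\cong\tilde\pi$ and with partition $\mu$. Normalize $I_\omega$ by \eqref{eq:Iomega}, with $\xi=\psi_\mu$. Then the trace of $I_\omega$ on $\tilde\pi^{H_n}$ is $1$ if $\tilde\pi^\sigma\cong\tilde\pi$, and $0$ otherwise.
\end{prop}

For $\omega=1$ this is Gow's theorem. Applied to all twists of $\tilde\pi$, the proposition gives the hypothesis of Lemma \ref{lem:clifford} and shows that $|\Xi/A|=e$. Together with Remark \ref{rem:two}, it therefore implies Theorem \ref{thm:A}. We prove it by reduction to the generic case, using a twisted version of Zelevinsky's Hopf algebra \cite{Ze}.

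\subsection{Twisted characters}
Let $d$ be the order of $\omega$, and write $\omega(g)$ for $\omega(\det g)$. A \emph{twisted module} for $G_k$ is a unitary representation $V$ with a unitary operator $I$ such that $Ig=\omega(g)^{-1}gI$. Its character is $g\mapsto\tr(gI)$. Let $R_k$ be the span of these characters, and put $R=\bigoplus_kR_k$. Each irreducible representation that is stable under twisting by $\omega$ gives a character of norm one, unique up to a scalar of modulus one, and these form an orthonormal basis of $R$. Considering central characters shows that $R_k=0$ unless $d\mid k$.

Parabolic induction, with $(I\varphi)(g)=\omega(g)(I_1\otimes I_2)\varphi(g)$, defines an associative product on $R$. Taking invariants under unipotent radicals defines the adjoint coproduct $\Delta$. For a twisted module $(V,I)$ with character $x$, let $\wh(x)$ and $m_\omega(x)$ be the traces of $I$ on $V^\psi$ and on $V^{H_k}$. If $(V',I')$ has character $y$, let $b(x,y)$ be the trace of $I\otimes I'$ on $(V\otimes V'^{\sigma_0})^{G_k}$, with $b(x,y)=0$ when the degrees differ. These definitions extend linearly to $R$.

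We claim that
\begin{equation}\label{eq:hopf}
\Delta(xy)=\Delta(x)\Delta(y),\qquad \wh(xy)=\wh(x)\wh(y).
\end{equation}
For $\omega=1$ these identities are Mackey's formula and the heredity of Whittaker models \cite{Ze}. In general, $I$ preserves each term of the usual double coset decomposition. It acts there by the expected operator multiplied by $\omega(w)^{\pm1}$, where $w$ is the permutation matrix that exchanges two adjacent blocks, of sizes $r$ and $r'$ say. A term contributes only if $d$ divides the block sizes, and then $\omega(w)=\omega(-1)^{rr'}=1$. This proves \eqref{eq:hopf}.

\subsection{Comparison with symmetric functions}
Let $\Lambda$ be the Hopf algebra of symmetric functions, with complete symmetric functions $h_k$ and Schur functions $s_\alpha$. By \cite{Ze}, the irreducible representations of the groups $G_k$ are the $\tilde\pi_\nu$, where $\nu$ is a finitely supported partition-valued function on the set of cuspidal representations $\gamma$. The map $\tilde\pi_\nu\mapsto\bigotimes_\gamma s_{\nu(\gamma)}$ is an isomorphism of Hopf algebras. We normalize it so that $\tilde\pi_\nu$ is generic exactly when each $\nu(\gamma)$ has at most one row.

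Twisting by $\omega$ and by $\sigma$ preserves products and genericity, so both act on the labels $\nu$ by permuting the cuspidal representations. Let $\cO$ be the set of orbits of cuspidal representations under twisting by $\omega$. For $o\in\cO$ let $n_o$ be the sum of the degrees $k$ of the groups $G_k$ on which its members live. Since $\omega\circ\sigma=\omega$, the involution $\sigma$ acts on $\cO$. The $\omega$-stable $\tilde\pi_\nu$ are those for which $\nu$ is a function on $\cO$. For such $\nu$ put
\[
s_\nu=\bigotimes_os_{\nu(o)}\in\Lambda_\cO=\bigotimes_{o\in\cO}\Lambda .
\]

\begin{lem}\label{lem:schur}
There is an isometric isomorphism of bialgebras $\Lambda_\cO\cong R$ which sends $s_\nu$ to the character of $(\tilde\pi_\nu,I_\omega)$, with $I_\omega$ normalized as in Proposition \ref{prop:A}. Under this isomorphism, $b(s_\nu,s_{\nu'})$ is $1$ if $\nu=\sigma\nu'$, and $0$ otherwise.
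\end{lem}

\begin{proof}
Let $h_{o,k}\in R$ be the character of the generic representation whose label is $(k)$ at $o$ and empty elsewhere, normalized by $\wh(h_{o,k})=1$. The $\omega$-stable constituents of its Jacquet modules are the representations underlying the $h_{o,i}\otimes h_{o,k-i}$. The representation underlying $h_{o,k}$ is the only generic constituent of the one underlying $h_{o,i}h_{o,k-i}$. Hence
\[
\langle h_{o,i}h_{o,k-i},h_{o,k}\rangle=\wh(h_{o,i}h_{o,k-i})=1,
\]
and by adjunction $\Delta h_{o,k}=\sum_ih_{o,i}\otimes h_{o,k-i}$.

This formula, \eqref{eq:hopf} and adjunction determine all inner products of monomials in the $h_{o,k}$. They agree with the corresponding inner products in $\Lambda_\cO$, whatever the order of the factors. We thus obtain an isometric map of bialgebras $\Lambda_\cO\to R$, by which we identify $\Lambda_\cO$ with its image.

The representation underlying $h_\nu=\prod_{o,i}h_{o,\nu(o)_i}$ contains $\tilde\pi_\nu$ once. Its other constituents have labels that dominate $\nu$ at every cuspidal representation. In $\Lambda_\cO$, the element $h_\nu$ has a unitriangular expansion in the $s_{\nu'}$ for the same order. By downward induction and orthonormality, $s_\nu$ is the character of $(\tilde\pi_\nu,I_\nu)$ for some unitary operator $I_\nu$. In particular $\Lambda_\cO=R$.

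For a composition $\kappa$, the trace of $I_\nu$ on $\tilde\pi_\nu^{\psi_\kappa}$ is obtained by applying $\wh\otimes\dots\otimes\wh$ to the component of degree $\kappa$ of the iterated coproduct of $s_\nu$. Since $\wh$ is the algebra homomorphism sending every $h_{o,k}$ to $1$, this trace is a sum of products of Kostka numbers,
\[
\sum\prod_oK_{\nu(o),\kappa^o}.
\]
The sum is over all decompositions $\kappa=\sum_on_o\kappa^o$ into sequences of non-negative integers. In a nonzero term, the partial sums of each $\kappa^o$ are bounded by those of $\nu(o)$. So for $\kappa=\mu:=\sum_on_o\nu(o)$ the only nonzero term has $\kappa^o=\nu(o)$, and the trace is $1$. By symmetry the same holds for every rearrangement $\kappa$ of $\mu$.

The case $\omega=1$ of this computation shows that $\mu$ is the partition of $\tilde\pi_\nu$ and that these spaces $\tilde\pi_\nu^{\psi_\kappa}$ are lines. Hence $I_\nu$ fixes all of these lines, and $I_\nu=I_\omega$.

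Finally, $\tilde\pi_\nu\otimes\tilde\pi_{\nu'}^{\sigma_0}$ has a nonzero invariant vector only if $\nu=\sigma\nu'$, and this vector is then unique up to a scalar. It has a nonzero component in $\tilde\pi_\nu^{\psi_\mu}\otimes\tilde\pi_{\nu'}^{\psi_\kappa}$, where $\psi_\kappa=\psi_\mu^{-1}\circ\sigma_0$. Here $\kappa$ is $\mu$ in the linear case, and $\mu$ reversed in the unitary case. Since $I_\nu\otimes I_{\nu'}$ fixes this line, it fixes the invariant vector.
\end{proof}

\subsection{Invariants of induced representations}

\begin{lem}\label{lem:wick}
Writing $\Delta x=\sum x'\otimes x''$ and $\Delta y=\sum y'\otimes y''$, we have
\[
m_\omega(xy)=\sum m_\omega(x')\,m_\omega(y')\,b(x'',y'').
\]
\end{lem}

\begin{proof}
Let $x$ and $y$ be the characters of twisted modules $(V_1,I_1)$ and $(V_2,I_2)$ for $G_r$ and $G_{r'}$. Put $n=r+r'$, and let $P$ be the standard parabolic subgroup of type $(r,r')$. The $H_n$-invariants of the induced module are the direct sum, over $\eta\in P\backslash G_n/H_n$, of the invariants of $P\cap\eta H_n\eta^{-1}$ in $V_1\otimes V_2$. On the summand indexed by $\eta$, the operator $I$ acts by $\omega(\eta)I_1\otimes I_2$. The double cosets are the $H_n$-orbits of $r$-dimensional subspaces $L\subset E^n$. We take for the columns of $\eta^{-1}$ a basis of $E^n$ whose first $r$ vectors span $L$.

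In the linear case the orbit is determined by $k=r-\dim(L\cap\bar L)$, with $0\le k\le\min(r,r')$. Choose a basis made of a rational basis of $L\cap\bar L$, further vectors $v_1,\dots,v_k$ of $L$, their conjugates, and $r'-k$ rational vectors. The image of the stabilizer in $G_r\times G_{r'}$ consists of all pairs
\[
\left(\begin{pmatrix}h&*\\0&g\end{pmatrix},\begin{pmatrix}\sigma_0g&*\\0&h'\end{pmatrix}\right),\qquad h\in H_{r-k},\ g\in G_k,\ h'\in H_{r'-k}.
\]
We have $\det\eta\in\delta^kF^\times$, where $\delta$ is a nonzero element of $E^-$.

In the unitary case, Witt's theorem shows that the orbit is determined by $k=\dim(L\cap L^\perp)$, in the same range. Choose a basis in four blocks: a basis of $L\cap L^\perp$, of a complement to it in $L$, of a complement to it in $L^\perp$, and of a dual isotropic subspace. We can arrange that the Gram matrix has $Q_k$ in the two antidiagonal corners, $\mathrm{diag}(Q_{r-k},Q_{r'-k})$ in the middle, and zeros elsewhere. The image of the stabilizer consists of all pairs
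\[
\left(\begin{pmatrix}g&*\\0&h\end{pmatrix},\begin{pmatrix}h'&*\\0&\sigma_0g\end{pmatrix}\right),
\]
with $g,h,h'$ as before. Comparing Gram determinants gives $N_{E/F}(\det\eta)=(-1)^{(r-k)(r'-k)}$. Also $\omega=\omega_0\circ N_{E/F}$ for a character $\omega_0$ of order $d$.

The coproduct is cocommutative by Lemma \ref{lem:schur}. So in both cases the $k$-th orbit contributes $\omega(\eta)$ times the part of the asserted sum in which $x''$ and $y''$ have degree $k$. That part vanishes unless $d$ divides both $k$ and $r-k$. When it does, the formulas for $\det\eta$ give $\omega(\eta)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Let $m'$ be the linear form on $\Lambda_\cO$ with $m'(s_\nu)=1$ if $\sigma\nu=\nu$, and $m'(s_\nu)=0$ otherwise. By Lemma \ref{lem:schur}, we must show that $m_\omega=m'$.

The form $m'$ is the pairing with the formal sum $\Omega=\sum_{\sigma\nu=\nu}s_\nu$. This sum is a product over the $\sigma$-orbits in $\cO$. By the identities of Littlewood and Cauchy \cite[I.5, Example 4 and I.(4.3)]{Ma}, a fixed point and an orbit of size two contribute respectively
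\[
\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}\qquad\text{and}\qquad\prod_{i,j}(1-x_iy_j)^{-1}.
\]
Splitting each set of variables into two gives
\[
\Delta\Omega=(\Omega\otimes\Omega)\sum_\nu s_\nu\otimes s_{\sigma\nu}.
\]
In view of the formula for $b$ in Lemma \ref{lem:schur}, this says that $m'$ also satisfies the identity of Lemma \ref{lem:wick}.

By induction on the degree, it now suffices to compare $m_\omega$ and $m'$ on the generators $h_{o,k}$ with $k\ge1$. These come from generic representations, to which Proposition \ref{prop:conn} applies. If $\sigma o\ne o$, there are no invariants, and both forms vanish. If $\sigma o=o$, the invariants are spanned by a Whittaker function that is nonzero at $1$. Multiplication by $\omega$ preserves this line and the value at $1$, so $m_\omega(h_{o,k})=1=m'(h_{o,k})$.
\end{proof}

\end{document}
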